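\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nta}[thm]{Notation}

\newcommand{\ord}{{\mathrm{o}}}
\newcommand{\pg}{{\mathcal{P}}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Subgraph-maximality of power graphs of finite cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the power graph of a finite solvable group embeds in the power graph of the cyclic group of the same order. Among all groups of order $n$, the cyclic group has in its power graph the most copies of each graph with at most $\phi(n)^2/(300n)$ vertices, and the most homomorphic images of any graph, counted as maps. A noncyclic group has fewer than $7/11$ as many edges, and this constant is best possible.
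\end{abstract}

\maketitle

\section{Introduction}

In this paper, we strengthen the theorem of Curtin and Pourgholi \cite{CP} that cyclic groups maximize the number of edges in the power graph. We pass from edges to general subgraphs, and we determine the sharp gap for edges. Power graphs were introduced in directed form by Kelarev and Quinn \cite{KQ} and in undirected form by Chakrabarty, Ghosh, and Sen \cite{CGS}. A survey is given in \cite{survey}.

\begin{defn}
Let $G$ be a finite group.
\begin{enumerate}
\item The {\em directed power graph} $\overrightarrow{\pg}(G)$ has vertex set $G$ and an edge from $g$ to each $h\neq g$ in $\langle g\rangle$. Forgetting directions gives the simple graph $\pg(G)$, the {\em power graph}, with edge set $E(G)$.
\item A {\em homomorphism} from a finite simple graph $F$ to $\pg(G)$ is a map on vertices which takes edges to edges. Their number is $\hom(F,\pg(G))$. An {\em embedding} is an injective homomorphism.
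\end{enumerate}
\end{defn}

We write $\ord(g)$ for the order of $g$ and $\phi$ for Euler's function. Our starting point is the following result, conjectured in \cite{MAN}.

\begin{thm}\cite{CP}
\label{thm:CP}
If $G$ is a noncyclic group of order $n$, then $|E(G)|<|E(\Z_n)|$.
\end{thm}

Theorem \ref{thm:CP} is now also a consequence of Amiri's solution to a problem of Isaacs. The solvable case of that problem had been settled by Ladisch \cite{Lad}.

\begin{thm}\cite{Am}
\label{thm:Amiri}
For every group $G$ of order $n$ there is a bijection $f:G\to\Z_n$ such that $\ord(g)$ divides $\ord(f(g))$ for all $g\in G$.
\end{thm}

Such a bijection need not preserve adjacency. Our main theorem provides one that does when $G$ is solvable, and it compares the two power graphs for every $G$.

\begin{thm}
\label{thm:main}
Let $G$ be a noncyclic group of order $n$, and let $F$ be a graph with at least one edge.
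\begin{enumerate}
\item If $G$ is solvable, then $\overrightarrow{\pg}(G)$ is isomorphic to a spanning subgraph of $\overrightarrow{\pg}(\Z_n)$. The same holds if $G$ has a solvable normal subgroup with quotient $\mathrm{SL}_2(2^e)$.
\item If $F$ has at most $\phi(n)^2/(300n)$ vertices, then $\pg(G)$ has fewer subgraphs isomorphic to $F$ than $\pg(\Z_n)$ has.
\item $\hom(F,\pg(G))\leq\hom(F,\pg(\Z_n))$, with equality only if both sides are zero.
\item $|E(G)|\leq\frac{7}{11}|E(\Z_n)|-\frac{2}{11}n$, and $\frac7{11}$ cannot be replaced by a smaller constant.
\end{enumerate}
\end{thm}

The proofs of (ii)--(iv) use Theorem \ref{thm:Amiri}, while that of (i) does not. Taking $F$ in (iii) to be a complete graph, a star, or a long even cycle gives the first assertion below. The second follows from (i).

\begin{cor}
Among all groups of order $n$, the power graph of $\Z_n$ has the most cliques of each size, the largest sum of $r$th powers of degrees for each positive integer $r$, and the largest spectral radius. Among solvable groups of order $n$, it maximizes every graph invariant which does not decrease when edges are added.
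\end{cor}

The natural complete statement is the following.

\begin{conj}
\label{conj}
For every group $G$ of order $n$, $\pg(G)$ embeds in $\pg(\Z_n)$.
\end{conj}

We have not proved Conjecture \ref{conj} for the nonsolvable groups outside (i). It is equivalent to the weak inequality in (ii) for all $F$ with at most $n$ vertices, as one sees by taking $F=\pg(G)$. Since $\phi(n)\gg n/\log\log n$, the range in (ii) falls short of this by a factor $O((\log\log n)^2)$.

Some related results are known. Curtin and Pourgholi showed that $\Z_n$ has the largest clique \cite{CP2}, and Darbari and Khosravi \cite{DK} found the noncyclic $p$-groups with the most edges. The constant $7/11$ first appeared in the sharp bound of Herzog, Longobardi, and Maj \cite{HLM} for the sum of element orders in a noncyclic group. Cameron and Dey \cite{CD} used Theorem \ref{thm:Amiri} to obtain a gap for that sum, and our proof of (iv) refines their idea.

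\section{Ordering power graphs}

We view a power graph as the comparability graph of a poset, following Feng, Ma, and Wang \cite{FMW}.

\begin{nta}
\label{nta:main}
Let $G$ be a noncyclic group of order $n$, and put $u=\phi(n)$. A {\em class} is the set of generators of a cyclic subgroup. Number the elements of each class of $G$ and of $\Z_n$ consecutively from $1$. In either group, write $x\prec y$ if $\langle x\rangle$ is a proper subgroup of $\langle y\rangle$, or if $x$ and $y$ lie in the same class and $x$ has the smaller number. Let $\theta:G\to\Z_n$ send $x$ to the element with the same order and the same number. A {\em transversal} is a subset of $G$ with exactly one element in each nonempty fiber of $\theta$.
\end{nta}

The relation $\prec$ is a strict partial order, and two elements are adjacent exactly when they are comparable under $\prec$.

\begin{lem}
\label{lem:theta}
The map $\theta$ is injective on each cyclic subgroup. For adjacent $x,y\in G$, we have $x\prec y$ if and only if $\theta(x)\prec\theta(y)$.
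\end{lem}

\begin{proof}
A cyclic group has at most one class of each order, which gives the first assertion. By definition, $x\prec y$ implies $\theta(x)\prec\theta(y)$. The converse follows since adjacent elements are comparable.
\end{proof}

\begin{defn}
A bijection $f$ as in Theorem \ref{thm:Amiri} is {\em admissible} if it agrees with $\theta$ on some transversal $R$.
\end{defn}

\begin{lem}
\label{lem:adm}
Admissible bijections exist. If $f$ is admissible, then $f^{-1}(\theta(G))=R$, and $\theta(g)\preceq f(g)$ for all $g\in G$.
\end{lem}

\begin{proof}
Fix a transversal $R$, and choose $f$ as in Theorem \ref{thm:Amiri} agreeing with $\theta$ at as many elements of $R$ as possible. Suppose $g\in R$ and $f(g)\neq\theta(g)$. Put $h=f^{-1}(\theta(g))$. Then $\ord(h)\mid\ord(g)\mid\ord(f(g))$, so we may exchange the values of $f$ at $g$ and $h$. This gains an agreement on $R$ and loses none, since $\theta$ is injective on $R$. Thus $f$ is admissible.

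For any admissible $f$ we have $f(R)=\theta(G)$. If $g\notin R$, then $f(g)\notin\theta(G)$, so $\ord(f(g))$ is a proper multiple of $\ord(g)$. Hence $\theta(g)\prec f(g)$.
\end{proof}

We shall need the preimages of the generators of $\Z_n$ to be well spread.

\begin{lem}
\label{lem:spread}
There is an admissible $f$, with transversal $R$, such that the set $T=\{g\in G\mid \ord(f(g))=n\}$ has the following property. If $x\notin R$ and $x\preceq y$, then $y$ has at most $\frac34u+\sqrt n$ neighbors in $T$.
\end{lem}

\begin{proof}
Let $G_d$ be the set of elements of order $d$. Start with any admissible $f_0$ and its sets $R_0$, $T_0$. They are disjoint since $G$ is not cyclic. Put $m_d=|T_0\cap G_d|$, so that $\sum m_d=u$. Any transversal $R$ and any $T\subseteq G-R$ with $|T\cap G_d|=m_d$ for all $d$ arise from an admissible bijection. Indeed, compose $f_0$ with a permutation of $G$ which preserves each $G_d$, takes $T$ to $T_0$, and takes each element of $R$ to the element of $R_0$ in its fiber.

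We choose $R\cap G_d$ and $T\cap G_d$ in decreasing order of $d$. For a class $C\subseteq G_d$, let $A(C)$ be the set of $g\in T$ such that $\langle g\rangle$ properly contains $\langle C\rangle$. This set is determined by the earlier choices. Call $C$ {\em heavy} if $|A(C)|>u/2$. Distinct classes in $G_d$ have disjoint sets $A(C)$, so at most one of them is heavy.

If $G_d$ has a heavy class, or only one class, let $R\cap G_d$ be that class and choose $T\cap G_d$ anywhere outside it. Otherwise pick two classes $C_1,C_2\subseteq G_d$, and let $R$ take the odd-numbered elements of $C_1$ and the even-numbered elements of $C_2$. Fill $T\cap G_d$ first with the other $\phi(d)$ elements of $C_1\cup C_2$, in order of their numbers, and then from the remaining classes. Each remaining class receives at most $\min(\phi(d),m_d-\phi(d))$ elements, or none if $m_d\leq\phi(d)$. So in this case no class contains more than $\lceil m_d/2\rceil$ elements of $T$.

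Now let $x\notin R$ and $x\preceq y$, and let $C$ be the class of $y$. The class of $x$ is not heavy, so $a:=|A(C)|\leq u/2$. Suppose $\langle y\rangle$ contains a class $C'$ for which a different class $C''$ of the same order is heavy. No cyclic subgroup contains both $C'$ and $C''$, so $y$ has no neighbor in $A(C'')$. Thus $y$ has fewer than $u/2$ neighbors in $T$.

If there is no such $C'$, then $\langle y\rangle$ contains at most $\lceil m_d/2\rceil$ elements of $T$ of each order $d$. Moreover $\sum_{d\mid\ord(y)}m_d\leq u-a$, and $n$ has at most $2\sqrt n$ divisors. The neighbors of $y$ in $T$ lie in $A(C)\cup\langle y\rangle$, so their number is at most $a+\frac12(u-a)+\sqrt n\leq\frac34u+\sqrt n$.
\end{proof}

\section{Homomorphisms and embeddings}

Throughout this section we use Notation \ref{nta:main}, and $f$, $R$, $T$ are as in Lemma \ref{lem:spread}.

\begin{defn}
Let $\alpha:F\to\pg(G)$ be a homomorphism. A vertex $v$ is a {\em peak} of $\alpha$ if it has no neighbor $w$ with $\alpha(v)\prec\alpha(w)$. Put $\alpha^*(v)=f(\alpha(v))$ if $v$ is a peak, and $\alpha^*(v)=\theta(\alpha(v))$ otherwise.
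\end{defn}

\begin{lem}
\label{lem:star}
The map $\alpha\mapsto\alpha^*$ is an injection from the homomorphisms $F\to\pg(G)$ to the homomorphisms $F\to\pg(\Z_n)$. The vertices which $\alpha^*$ sends to generators of $\Z_n$ are peaks, and hence are pairwise nonadjacent.
\end{lem}

\begin{proof}
Let $vw$ be an edge with $\alpha(v)\prec\alpha(w)$. Then $v$ is not a peak, so Lemmas \ref{lem:theta} and \ref{lem:adm} give
\[
\alpha^*(v)=\theta(\alpha(v))\prec\theta(\alpha(w))\preceq\alpha^*(w).
\]
Thus $\alpha^*$ is a homomorphism, and it induces the same acyclic orientation of $F$ as $\alpha$. In particular, $\alpha^*$ determines the peaks and the values of $\alpha$ on them. For $v$ and $w$ as above, $\alpha(v)$ is the only element of $\langle\alpha(w)\rangle$ which $\theta$ sends to $\alpha^*(v)$. So $\alpha$ is recovered by working downward from the peaks. The last assertion holds since $\theta(G)$ contains no generator.
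\end{proof}

If $\alpha$ is an embedding, $\alpha^*$ may still fail to be injective. We repair this by setting aside some vertices, to be sent to generators.

\begin{nta}
\label{nta:type}
Order each fiber of $\theta$ linearly, with its element of $R$ first. Let $\alpha:F\to\pg(G)$ be an embedding. Call a vertex $v$ {\em crowded} if some value of $\alpha$ lies in the same fiber as $\alpha(v)$ and comes earlier. In this case $\alpha(v)\notin R$. Fix a maximal matching among the edges $vw$ with $v$ crowded and $\alpha(v)\prec\alpha(w)$. Let $W^-$ be the set of its lower ends $v$, let $W^+$ be the set of its upper ends $w$, and put $W=W^-\cup W^+$.

Put $\beta=(\alpha|_{F-W})^*$. Let $Y$ be the set of vertices which $\beta$ sends to generators. The {\em type} of $\alpha$ is the pair $(U,\delta)$, where $U=W\cup Y$ and $\delta$ is the restriction of $\beta$ to $F-U$.
\end{nta}

\begin{lem}
\label{lem:inj}
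With Notation \ref{nta:type}, $\beta$ is injective. Thus $\delta$ embeds $F-U$ in the subgraph of $\pg(\Z_n)$ induced on the nongenerators.
\end{lem}

\begin{proof}
Suppose $\beta(v)=\beta(v')$ with $v\neq v'$. Since $f\circ\alpha$ is injective, $v$ and $v'$ are not both peaks of $\alpha|_{F-W}$, so the common value lies in $\theta(G)$. By Lemma \ref{lem:adm}, if either is a peak, then its $\alpha$-value lies in $R$. It follows that $\theta(\alpha(v))=\theta(\alpha(v'))$. Say $\alpha(v)$ is the later of the two in this fiber. Then $v$ is crowded, so $\alpha(v)\notin R$ and $v$ is not a peak. Hence $v$ has a neighbor $w\notin W$ with $\alpha(v)\prec\alpha(w)$. This contradicts the maximality of the matching.
\end{proof}

Write $(u)_i=u(u-1)\cdots(u-i+1)$.

\begin{lem}
\label{lem:count}
Suppose $F$ has $k$ vertices, where $2\leq k\leq u^2/(300n)$. Then at most $(u)_{|U|}$ embeddings $F\to\pg(G)$ have a given type $(U,\delta)$. The inequality is strict if $U$ contains an edge of $F$.
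\end{lem}

\begin{proof}
Since $u^2\geq600n$, the bound in Lemma \ref{lem:spread} is at most $\frac45u$. Let $I$ be the set of vertices in $U$ with no neighbor in $U$. Put $J=U-I$, $i=|I|$, and $j=|J|$.

Let $\alpha$ have type $(U,\delta)$. Then $W\subseteq J$. By Lemma \ref{lem:star}, $\alpha(Y)\subseteq T$ and $Y$ contains no edge, so each vertex of $J-W$ has a neighbor in $W$. Also, $W$ and $\alpha|_Y$ determine $\beta$, and hence $\alpha|_{F-W}$. Thus $\alpha$ is determined by $W$ and $\alpha|_U$. If $j=0$, then $W$ is empty and there are at most $(u)_i$ possibilities, as required.

Suppose $j>0$. Fix $W^-$ and $W^+$, each of size $b$. We specify $\alpha|_U$ in four steps.
\begin{enumerate}
\item Give $\alpha$ on $I$ and on $W^+$. There are at most $(u)_i\,n^b$ choices.

\item For each $v\in W^-$, name the vertex $v'$ for which $\alpha(v')$ is the earliest value of $\alpha$ in the fiber of $\alpha(v)$. If $v'\notin U$, say also whether it is a peak of $\alpha|_{F-W}$. There are at most $(2k)^b$ choices. Note that $v'\notin W^-$, since $v'$ is not crowded.

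\item Give $\alpha$ on the named vertices in $J-W$. If there are $s$ of these, then $s\leq b$ and there are at most $u^s$ choices.

At this point $\theta(\alpha(v))=\theta(\alpha(v'))$ is known for each $v\in W^-$. Indeed, $\alpha(v')$ has been given if $v'\in U$, and otherwise $\theta(\alpha(v'))$ is $\theta(f^{-1}(\delta(v')))$ or $\delta(v')$ according as $v'$ is a peak or not. The vertex $v$ has a neighbor $w\in W^+$ with $\theta(\alpha(v))\prec\theta(\alpha(w))$, for instance its partner in the matching. For any such $w$, Lemma \ref{lem:theta} shows that $\alpha(v)$ lies in $\langle\alpha(w)\rangle$ and is thereby determined. So $\alpha$ is known on $W$.

\item Give $\alpha$ on the other $j-2b-s$ vertices of $J-W$. Each value lies in $T$ and is adjacent to a known element $y\in\alpha(W)$. We have $x\preceq y$ for some $x\in\alpha(W^-)$, and $x\notin R$. By Lemma \ref{lem:spread}, each value has at most $\frac45u$ choices.
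\end{enumerate}
Since $s\leq b$, the total is at most $(u)_i\,(\frac52kn)^b(\frac45u)^{j-2b}$. Sum over the disjoint pairs $W^-,W^+\subseteq J$ of equal size. By the multinomial theorem, the sum is at most
\[
(u)_i\Bigl(\tfrac45u+2\sqrt{\tfrac52kn}\Bigr)^j
\leq (u)_i\Bigl(\tfrac45u+\frac{u}{\sqrt{30}}\Bigr)^j
<(u)_i\,(0.99u)^j .
\]
Finally, $i+j\leq k\leq u/300$, so $(u)_i\,(0.99u)^j<(u)_i\,(u-k)^j\leq(u)_{i+j}$.
\end{proof}

\section{Some inequalities}

We turn to the number of edges.

\begin{nta}
Put $\lambda(d)=2d-\phi(d)$ and $\psi(m)=\sum_{d\mid m}d\phi(d)$. For a finite group $G$, put $\Lambda(G)=\sum_{g\in G}\lambda(\ord(g))$. For a prime $p$, let $n_p$ be the largest power of $p$ dividing $n$.
\end{nta}

The function $\psi$ is multiplicative, and $\psi(p^a)=(p^{2a+1}+1)/(p+1)$. Cross-multiplying shows that
\begin{equation}
\label{eq:psi}
\frac{\psi(p^{a-1})}{\psi(p^a)}\leq\frac13\quad(a\geq1),
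\qquad
\frac{\psi(p^{a-1})}{\psi(p^a)}\leq\frac3{11}\quad(a\geq2).
\end{equation}
Each $g$ has $\ord(g)-1$ outgoing edges, of which $\phi(\ord(g))-1$ also occur reversed. So, as in \cite[Theorem 4.2]{CGS},
\begin{equation}
\label{eq:edges}
2|E(G)|+|G|=\Lambda(G).
\end{equation}
Observe that $\lambda(d)/d=2-\prod_{p\mid d}(1-1/p)$ does not decrease when $d$ is replaced by a multiple. The next lemma rests on a special case of the FKG inequality.

\begin{lem}
\label{lem:fkg}
Let $c=p_1^{e_1}\cdots p_r^{e_r}$ be the prime factorization of a divisor of $n$, and put $\pi(c)=\prod_{i}\bigl(1-\psi(p_i^{e_i-1})/\psi(n_{p_i})\bigr)$. The elements of $\Z_n$ with order divisible by $c$ contribute at least $\pi(c)\Lambda(\Z_n)$ to $\Lambda(\Z_n)$.
\end{lem}

\begin{proof}
Choose a divisor $d$ of $n$ with probability $d\phi(d)/\psi(n)$. The exponents of the primes in $d$ are independent, and $c\mid d$ with probability $\pi(c)$. Conditioning on $c\mid d$ keeps the exponents independent and can only increase each of them stochastically. Hence it does not decrease the mean of $\lambda(d)/d$. The unconditional mean is $\Lambda(\Z_n)/\psi(n)$, and the conditional mean is the stated contribution divided by $\pi(c)\psi(n)$.
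\end{proof}

\begin{lem}
\label{lem:711}
If $G$ is a noncyclic group of order $n$, then $\Lambda(G)\leq\frac7{11}\Lambda(\Z_n)$.
\end{lem}

\begin{proof}
Let $f$ be as in Theorem \ref{thm:Amiri}. Then $\lambda(\ord(g))/\lambda(\ord(f(g)))\leq\ord(g)/\ord(f(g))\leq1$ for all $g$. Suppose $c\mid n$ and $t\geq1$ are such that $\ord(g)\leq\ord(f(g))/t$ whenever $c\mid\ord(f(g))$. Then Lemma \ref{lem:fkg} gives
\begin{equation}
\label{eq:loss}
\Lambda(G)\leq\bigl(1-(1-1/t)\,\pi(c)\bigr)\Lambda(\Z_n).
\end{equation}

Suppose $G$ has a noncyclic Sylow $p$-subgroup. Then $p^2\mid n$ and no element has order divisible by $n_p$. So we may take $c=n_p$ and $t=2$. By (\ref{eq:psi}), $\pi(c)\geq\frac8{11}$, and the result follows from (\ref{eq:loss}).

Now suppose all Sylow subgroups are cyclic. Then $G=A\rtimes B$, with $A$ and $B$ cyclic of coprime orders \cite[10.1.10]{Rob}. As $G$ is not cyclic, a Sylow $q$-subgroup $Q$ of $B$ acts nontrivially on a Sylow $p$-subgroup $P$ of $A$, for some primes $q$ and $p$. The prime $p$ is odd, since a cyclic $2$-group has no nontrivial automorphism of odd order. A nontrivial automorphism of $P$ of order prime to $p$ fixes only the identity. As $P$ is normal in $G$, it follows that no element of $G$ has order divisible by $c=pn_q$.

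Passing to $G/A$ shows that exactly $n/q$ elements of $G$ have order not divisible by $n_q$. The same is true of $\Z_n$, and $f^{-1}$ maps the latter set into, hence onto, the former. So if $c\mid\ord(f(g))$, then $n_q\mid\ord(g)$, and therefore $p\nmid\ord(g)$. Thus we may take $t=3$. Since $\psi(n_p)\geq7$, (\ref{eq:psi}) gives $\pi(c)\geq\frac67\cdot\frac23=\frac47$. The factor in (\ref{eq:loss}) is then at most $\frac{13}{21}<\frac7{11}$.
\end{proof}

\section{Group extensions}

To embed a whole power graph, we assign to each element the order which its image is to have.

\begin{defn}
\label{def:label}
A {\em labeling} of a group $G$ of order $n$ is a map $\ell$ from $G$ to the divisors of $n$ with the following properties.
\begin{enumerate}
\item[(L1)] Each divisor $d$ of $n$ is the label of exactly $\phi(d)$ elements.
\item[(L2)] $\ord(g)\mid\ell(g)$ for all $g\in G$.
\item[(L3)] $\ell(g^j)\mid\ell(g)$ for all $g\in G$ and all integers $j$.
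\item[(L4)] For each prime $r$, the elements with label prime to $r$ are covered by subgroups $H_0,\ldots,H_s$ of order prime to $r$ such that $H_i\cap H_j=H_0$ for $i\neq j$.
\end{enumerate}
\end{defn}

For solvable groups the construction below always has $s=0$, with $H_0$ a Hall subgroup. Lifting one coset at a time through an abelian normal subgroup is the method of Ladisch \cite{Lad}. Here the lifts must also respect powers. For this we use sets of the kind that occur in Brauer's proof of Frobenius's theorem \cite{Br}.

\begin{lem}
\label{lem:ext}
Let $N$ be an abelian normal $p$-subgroup of a finite group $G$. If $G/N$ has a labeling, then so does $G$.
\end{lem}

\begin{proof}
Let $\bar\ell$ be a labeling of $G/N$, and write $\bar g=gN$. Let $\bar S$ be the set of cosets with label prime to $p$. It is closed under powers by (L3).

We first lift $\bar S$. Let $L_0,\ldots,L_s$ be the preimages in $G$ of the subgroups given by (L4) for $r=p$. By the Schur--Zassenhaus theorem \cite[9.1.2]{Rob}, $N$ has a complement $K_i$ in each $L_i$, and all complements in $L_0$ are conjugate. Since $K_i\cap L_0$ is a complement in $L_0$, we may conjugate $K_i$ so that $K_i\cap L_0=K_0$. Then $K_i\cap K_j=K_0$ for $i\neq j$, and $\bigcup K_i$ meets each coset in $\bar S$ exactly once. Let $K$ be the set of these representatives. It is closed under powers, and its elements have order prime to $p$.

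Choose subgroups $1=N_0<N_1<\cdots<N_m=N$ with $|N_i|=p^i$. They need not be normal in $G$. Put
\[
S_i=\{\,x^{-1}hx\cdot v\mid h\in K,\ x\in N_i,\ v\in N_i,\ hv=vh\,\}.
\]
Since $N$ is abelian, $v$ commutes with $x^{-1}hx$. Hence $(x^{-1}hx\cdot v)^j=x^{-1}h^jx\cdot v^j$, and $S_i$ is closed under powers. Moreover, $x^{-1}hx$ and $v$ are the $p'$-part and the $p$-part of their product, so the product determines them. Therefore, for each $h\in K$,
\begin{equation}
\label{eq:coset}
|S_i\cap hN|=|N_i:C_{N_i}(h)|\cdot|C_{N_i}(h)|=p^i .
\end{equation}
Thus $K=S_0\subset S_1\subset\cdots\subset S_m$, and $S_m$ is the full preimage of $\bar S$. For $g\in S_m$, let $t(g)$ be the least $i$ with $g\in S_i$. For all other $g$, put $t(g)=m$. Define
\[
\ell(g)=p^{t(g)}\,\bar\ell(\bar g).
\]

Let $d$ divide $|G/N|$. If $p\nmid d$, then by (\ref{eq:coset}) the cosets with label $d$ contain $\phi(d)\phi(p^i)=\phi(dp^i)$ elements with label $dp^i$, for $0\leq i\leq m$. If $p\mid d$, then they contain $\phi(d)p^m=\phi(dp^m)$ elements, all with label $dp^m$. Every divisor of $|G|$ arises in exactly one of these ways, so (L1) holds.

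An element $g=x^{-1}hx\cdot v$ of $S_i$ has order $\ord(\bar g)\ord(v)$, which divides $\ord(\bar g)p^i$. Any element $g$ has order dividing $\ord(\bar g)p^m$. This gives (L2). Since each $S_i$ is closed under powers, $t(g^j)\leq t(g)$, which gives (L3). For (L4), use $K_0,\ldots,K_s$ when $r=p$. When $r\neq p$, use the preimages of the corresponding subgroups of $G/N$.
\end{proof}

\begin{lem}
\label{lem:sl2}
Let $q\geq4$ be a power of $2$. Then $\mathrm{SL}_2(q)$ has a labeling.
\end{lem}

\begin{proof}
The group has order $n=q(q-1)(q+1)$. It is the union of $q^2-1$ subgroups of order $2$, $\frac q2(q+1)$ cyclic subgroups of order $q-1$, and $\frac q2(q-1)$ cyclic subgroups of order $q+1$. Any two of these meet trivially \cite[II.8.3--8.5]{Hup}. Their Hall $r'$-subgroups, together with $H_0=1$, cover all elements of order prime to $r$. So (L4) will follow from (L2).

Write $\Z_n=\Z_q\times\Z_{q-1}\times\Z_{q+1}$. Call $\{z\}\times(\Z_{q-1}-\{0\})\times\{y\}$ a {\em short line} and $\{z\}\times\{x\}\times(\Z_{q+1}-\{0\})$ a {\em long line}. The elements other than $(z,0,0)$ with first coordinate $z$ can be partitioned into $q+1$ short lines and one long line, or into one short line and $q-1$ long lines. Use each partition for half of the values of $z$. This gives $\frac q2(q+2)$ short lines and $\frac q2\cdot q$ long lines, all disjoint.

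Map the nonidentity elements of each of the above subgroups of order $q\pm1$ onto a line of their own, using an isomorphism with $\Z_{q\pm1}$. Do so in such a way that all lines with $z=0$ are used. Map the identity to $0$. Map the involutions bijectively to the remaining elements, all of which have even order. Label each element by the order of its image. On each line the label is a constant multiple of the order of the element, so (L1)--(L3) hold.
\end{proof}

\section{Proof of main theorem}

We now assemble the four parts of Theorem \ref{thm:main}.

\begin{proof}
(i): Let $M$ be a solvable normal subgroup such that $G/M$ is trivial or is $\mathrm{SL}_2(2^e)$ with $e\geq2$. (The group $\mathrm{SL}_2(2)$ is solvable.) We show by induction on $|M|$ that $G$ has a labeling $\ell$. If $M=1$, this is trivial or is Lemma \ref{lem:sl2}. Otherwise $M$ contains a minimal normal subgroup $N$ of $G$, which is an abelian $p$-group, and Lemma \ref{lem:ext} applies.

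By (L1) there is a bijection $f:G\to\Z_n$ with $\ord(f(g))=\ell(g)$ for all $g$. If $h\in\langle g\rangle$, then $\ord(f(h))\mid\ord(f(g))$ by (L3), so $f(h)\in\langle f(g)\rangle$. Thus $f$ takes directed edges to directed edges.

(ii): Consider the pairs $(U,\delta)$ in which $U$ is a set of vertices of $F$ and $\delta$ embeds $F-U$ in the nongenerators of $\Z_n$. Each generator is adjacent to every other element. So $\delta$ extends in exactly $(u)_{|U|}$ ways to an embedding of $F$ which sends $U$ to generators. Every embedding $F\to\pg(\Z_n)$ arises in this way from exactly one pair. By Lemmas \ref{lem:inj} and \ref{lem:count}, every embedding $F\to\pg(G)$ has one of these pairs as its type, and at most $(u)_{|U|}$ have each type. The inequality is strict when $U$ is the whole vertex set. Dividing by the number of automorphisms of $F$ gives (ii).

(iii): The inequality follows from Lemma \ref{lem:star}. Suppose its right side is nonzero, and take a longest chain of $(\Z_n,\prec)$. Sending each element to the element of the same height in this chain is a homomorphism, so $F$ has a homomorphism into the chain. The chain is a clique containing all the generators, and there are at least two of these since $n\geq4$. After permuting the clique, some edge of $F$ has both ends sent to generators. By Lemma \ref{lem:star}, this homomorphism is not of the form $\alpha^*$.

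(iv): The inequality follows from (\ref{eq:edges}) and Lemma \ref{lem:711}. For sharpness we use the extremal groups of \cite{HLM}. Let $m$ be the product of the first $r$ odd primes, and put $\Phi(m)=\sum_{d\mid m}\phi(d)^2$. By (\ref{eq:edges}),
\[
\frac{|E(\Z_2\times\Z_2\times\Z_m)|}{|E(\Z_{4m})|}
=\frac{14\psi(m)-4\Phi(m)-4m}{22\psi(m)-6\Phi(m)-4m}.
\]
We have $m\leq\Phi(m)$. Also $\Phi(m)/\psi(m)=\prod_{p\mid m}\bigl(1-\frac{p-1}{p^2-p+1}\bigr)$ tends to $0$ as $r\to\infty$, since $\sum1/p$ diverges. Hence the displayed ratio tends to $\frac7{11}$.
\end{proof}

Taking $X_d=\{g\in G\mid \ell(g)\text{ divides }d\}$ gives a purely group-theoretic form of (i).

\begin{cor}
A solvable group of order $n$ has subsets $X_d$, one for each divisor $d$ of $n$, which are closed under powers and satisfy
\[
|X_d|=d,\qquad X_d\cap X_e=X_{\gcd(d,e)},\qquad g^d=1\ \text{ for all }g\in X_d .
\]
\end{cor}

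\end{document}
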